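\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\h}{\mathfrak h}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Self-adjointness of $q$-differential operators and forms on the quantum Euclidean spaces $\R_q^N$ for every radial measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fiore expressed the $\star$-conjugates of the derivatives on $\R_q^N$ as similarity transforms by a Gaussian in the dilatation generator. He deduced formal hermiticity of the momenta for the constant radial measure and, under further conditions, for some others. We show that the Gaussian can be replaced by the square of a theta function. The similarity then holds for every $N\ge3$, every positive $q\ne1$ and every radial measure, and it holds as an identity between self-adjoint operators. An explicit unitary map carries the momenta to the coordinates and diagonalizes the Laplacian, and the closed exterior coderivative is the Hilbert space adjoint of the exterior derivative. For the Jackson measure we find all covariant scalar products for which the momenta are symmetric; up to scale, exactly two make them essentially self-adjoint. We also settle Fiore's questions on the Gaussian weight. His positivity hypothesis is superfluous. His momenta are essentially self-adjoint for the constant measure, but not on his spaces of functions with poles along a ray.
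\end{abstract}

\noindent MSC-class: 81R50; 81R60; 47B25; 33D15.

\section{Introduction}

The $\star$-structure of a non-compact quantum space tells us which differential operators ought to be observables. To obtain spectra and propagators one must also find a Hilbert space in which these operators are self-adjoint. For the $U_qso(N)$-covariant calculus \cite{CSW} on the quantum Euclidean space $\R_q^N$ \cite{FRT} there is a difficulty already at the first step, since $\star$ acts nonlinearly on the derivatives \cite{OZ}.

Fiore \cite[Theorem 1]{F} found that on the momenta $p^\alpha=-i\partial^\alpha$ and on the exterior derivative this action is a similarity:
\begin{equation}\label{fiore}
p^{\alpha\star}=\tilde v^{-1}p^\alpha\tilde v,\qquad d^\star=-\tilde v\,d\,\tilde v^{-1},\qquad \tilde v=q^{-C/2}q^{-\eta^2/2}.
\end{equation}
Here $C$ is the quadratic Casimir and $\eta$ generates dilatations. Inserting the weight $\tilde v^{-1}$ in the scalar product should therefore make the momenta hermitean. However, integration on $\R_q^N$ involves a radial measure $m$ which in general is invariant only under dilatations by powers of $q$, and then $\eta$ is not an operator on $L^2(m)$. Formal hermiticity is proved in \cite[Theorem 2]{F} for the constant measure. For other measures, \cite[Theorem 3]{F} needs invariance of $m$ under $r\mapsto1/r$, a positivity condition, and wave functions whose poles lie on a lattice; see also \cite{F2}. Essential self-adjointness, the scope of the positivity condition, and the radial eigenvalue problem for the Laplacian are left open there.

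Our starting point is elementary. A weight that symmetrizes a first order differential operator solves a differential equation, and is unique up to a constant. The weight in (\ref{fiore}) solves a \emph{difference} equation, and is unique only up to a periodic factor. The Gaussian is one solution. Another is the square of a theta function of the finite dilatation $U$, which makes sense for every $m$. Unlike the Gaussian it has zeros, and their position decides self-adjointness.

With this weight we prove, for all $N\ge3$, all positive $q\neq1$ and all $m$, that (\ref{fiore}) holds for the momenta as an equality of self-adjoint operators, domains included. No analyticity is required of the wave functions. The momenta are unitarily equivalent to the coordinates, and the Hodge--Dirac operator on forms is essentially self-adjoint. For the Jackson measure the weight is essentially the only one with these properties.

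Several earlier works are close to ours. Weich \cite{W} studied self-adjoint representations for $N=3$, using different momenta, the real parts of the $p^\alpha$. Representations of the abstract momentum algebra were constructed in \cite{F95}. Fourier transforms on $\R_q^N$ were developed by Kempf and Majid \cite{KM} and by Coulembier \cite{Cou}; the latter uses Jackson's first and second $q$-Bessel functions and obtains a Parseval theorem on the Hilbert space of the harmonic oscillator. The radial part of our transform is the $q$-Hankel transform of Koornwinder and Swarttouw \cite{KS}. The method of studying $q$-difference operators through holomorphic functions on an annulus or a strip was used by Schm\"udgen \cite{S1,S2} for the one-dimensional $q$-Heisenberg algebra.

Section \ref{preli} writes the derivatives in polar form. Section \ref{simi} gives the new similarity transformation. Section \ref{sa} treats self-adjointness, spectra, forms and uniqueness. Section \ref{gauss} returns to the Gaussian weight. The longer proofs are in the appendix.

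\section{Preliminaries}\label{preli}

\subsection{$\R_q^N$ and its derivatives}

Throughout, $N\ge3$, $q>0$, $q\ne1$ and $h:=\ln q$. We follow the conventions of \cite{F}. The $x^i$ are the standard coordinates and the $x^\alpha$ are their real linear combinations. The element $r^2=g_{ij}x^ix^j=\sum_ix^{i\star}x^i$ is central.

The $t^\alpha=x^\alpha/r$ generate the algebra $\bigoplus_{l\ge0}V_l$ of the quantum sphere. The spaces $V_l$ of spherical harmonics are finite-dimensional, irreducible and pairwise inequivalent $U_qso(N)$-modules. They are orthogonal for the positive invariant integral \cite{St}. On $V_l$ we put
\[
C=l(l+N-2),\qquad \lambda=l+\tfrac N2-1>0 .
\]
Since $\sum_it^{i\star}t^i=1$, left multiplication by $t^\alpha$ is bounded and symmetric. It splits as $t^\alpha=t^\alpha_++t^\alpha_-$, with $t_\pm^\alpha V_l\subset V_{l\pm1}$ and $(t^\alpha_+)^\dagger=t^\alpha_-$. The spaces $t_+^\alpha V_l$ span $V_{l+1}$.

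Let $c:=(1+q^{2-N})/(q^2-1)$, $S\in V_l$ and $X=r^lS$. The formulae of \cite[Appendix A.1]{F} give
\begin{equation}\label{leib}
\begin{gathered}
\partial^\alpha(f(r)X)=c\,[f(qr)-f(r)]\,r^{-2}x^\alpha X+f(qr)\,\partial^\alpha X,\\
\partial^\alpha X=c\,(q^{2\lambda}-1)\,r^{l-1}t_-^\alpha S .
\end{gathered}
\end{equation}

\subsection{Integration and the naive scalar product}

Put $y=\ln r$. A \emph{radial measure} is any nonzero positive Radon measure $m$ on the $y$-line with period $h$. In the notation of \cite{F}, $dm=m(r)dr/r$. Lebesgue measure is denoted by $m\equiv1$, and the Jackson measure is $\sum_{j\in\Z}\delta_{y_0+jh}$.

We represent a radial function $\phi(r)$ by $f(y)=e^{Ny/2}\phi(e^y)$. The naive scalar product $\la\,,\ra$ is then that of
\[
H=H(m):=\bigoplus_lV_l\otimes L^2(\R,m).
\]
We call the $l$-th summand \emph{level} $l$. Define
\[
(Rf)(y)=e^yf(y),\qquad (U^af)(y)=f(y+ah),\qquad \h_a:=L^2\big(\R,m(\cdot+ah)\big).
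\]
Then $U^a:\h_b\to\h_{a+b}$ is unitary, $\h_{a+1}=\h_a$, and $R^{-1}U^a=q^aU^aR^{-1}$. The unitary $U$ has no eigenvectors, because an eigenfunction would have periodic modulus.

In this notation (\ref{leib}) becomes
\begin{equation}\label{p}
p^\alpha=-ic\,R^{-1}\sum_\pm t^\alpha_\pm(q^{\mp\lambda-1}U-1)=-ic\sum_\pm t^\alpha_\pm\,(q^{\mp\lambda}U-1)R^{-1}.
\end{equation}
This formula makes sense for arbitrary radial functions. It preserves the space $\D\subset H$ of finite sums $\sum S\otimes f$ with $f$ compactly supported. The formal adjoint on $\D$ is
\begin{equation}\label{pdag}
p^{\alpha\dagger}=ic\sum_\pm t^\alpha_\pm\,(q^{\pm\lambda}U^{-1}-1)R^{-1}.
\end{equation}
It represents $p^{\alpha\star}$, a multiple of the momentum of the conjugate calculus.

The substitution $(q,U,c)\to(q^{-1},U^{-1},-c)$ exchanges (\ref{p}) and (\ref{pdag}). Hence \emph{from now on we take $q>1$ and treat both operators}. The results for $q<1$ follow from this substitution, with the two calculi interchanged.

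\subsection{Functions of the dilatation}

Let $\A_k:=\{z\in\C:1\le|z|\le q^k\}$ and $\A:=\A_1$. The following lemma is proved in Appendix \ref{applem}.

\begin{lemma}\label{core}
Let $k\in\{1,2\}$, and let $g\not\equiv0$ be holomorphic near $\A_k$. Then $g(U)$ maps $\dom R^{-k}$ into itself, and there
\[
R^{-k}g(U)=g(q^kU)R^{-k}.
\]
If $\mathcal C$ is a core for $R^{-k}$, then $g(U)\mathcal C$ is a core if and only if $g$ has no zero in the interior of $\A_k$. The same holds for $U^ag(U):\h_b\to\h_{a+b}$, for any real $a$.
\end{lemma}

\section{The $\star$-structure as a similarity transformation for every radial measure}\label{simi}

On the functions $f(y)$ one has $\eta=-\partial_y$. Thus the operator $\tilde\nu^{-1}=\tilde v^{-1/2}$ of \cite{F} is
\[
\tilde\nu^{-1}=q^{C/4}e^{\frac h4\partial_y^2}=q^{C/4}\sqrt{h/\pi}\int_\R q^{-a^2}U^a\,da .
\]
We replace the integral by a sum over a lattice that depends on the parity of the level:
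\begin{equation}\label{Theta}
\Theta|_{\text{level }l}:=q^{C/4}\vartheta_l(U),\qquad \vartheta_l(z):=\sum_{n\in\Z+l/2}q^{-n^2}z^n,\qquad W:=\Theta^2 .
\end{equation}
By Jacobi's triple product, the zeros of $\vartheta_l$ are the points $-q^j$ with $j\equiv l+1\pmod 2$. \emph{None lies in the interior of $\A$.} On each level, $\Theta$ is bounded and injective and has dense range. It maps the levels of $H$ to those of
\[
\tilde H:=\bigoplus_lV_l\otimes\h_{l/2}.
\]
Its adjoint, which maps them back, is given by the same formula. So $W$ is a positive weight on the levels of $H$, involving only integer powers of $U$. If $m$ has period $h/2$, in particular if $m\equiv1$, then $\tilde H=H$.

Let $\tilde\D\subset\tilde H$ be the analogue of $\D$, and define on $\tilde H$
\begin{equation}\label{pt}
\tilde p^\alpha:=-ic\sum_\pm t_\pm^\alpha\big(q^{\mp\lambda/2}U^{1/2}-q^{\pm\lambda/2}U^{-1/2}\big)R^{-1}.
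\end{equation}

\begin{theorem}\label{thsim}
For every radial measure,
\begin{equation}\label{sim}
\Theta p^\alpha=\tilde p^\alpha\Theta,\qquad \Theta\tilde p^\alpha=p^{\alpha\dagger}\Theta,\qquad Wp^\alpha=p^{\alpha\dagger}W
\end{equation}
on finite sums $\sum S\otimes f$ with $f\in\dom R^{-1}$.
\end{theorem}

\begin{proof}
Completing the square gives $z^{-1/2}\vartheta_l(qz)=q^{1/4}\vartheta_{l\pm1}(z)$. In passing from level $l$ to level $l\pm1$, $C$ changes by $1\pm2\lambda$. With Lemma \ref{core} this yields
\begin{equation}\label{key}
\Theta\,t^\alpha_\pm R^{-1}=t^\alpha_\pm\,q^{\pm\lambda/2}U^{-1/2}R^{-1}\,\Theta .
\end{equation}
Multiplication by $q^{\pm\lambda/2}U^{-1/2}$ turns the coefficients of (\ref{p}) into those of (\ref{pt}), and those of (\ref{pt}) into those of (\ref{pdag}). This proves the first two identities, and the third follows.
\end{proof}

All the results up to Theorem \ref{thforms} remain true, with the same proofs, if $\vartheta_l$ and $\h_{l/2}$ are replaced by $\vartheta_{l+1}$ and $\h_{(l+1)/2}$. The measure $m'$ below is then translated by $h/2$.

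\section{Self-adjoint momenta, Laplacian and exterior derivative}\label{sa}

\subsection{A unitary Fourier transform}

Write $(a;s)_\infty=\prod_{j\ge0}(1-as^j)$, and set
\[
u_\lambda(z):=\frac{(q^{-\lambda-1}z;q^{-2})_\infty}{(q^{-\lambda-1}z^{-1};q^{-2})_\infty},\qquad A_l(z):=(-i)^lz^{\lambda/2}u_\lambda(z).
\]
The function $u_\lambda$ has modulus $1$ on the unit circle and is holomorphic on $|z|\ge1$. Its zeros are $q^{\lambda+1+2j}$, $j\ge0$. By \cite[\S3]{KS} it is the generating function of the Hahn--Exton $q$-Bessel function,
\[
u_\lambda(z)=\sum_{n\in\Z}q^{-n}J_\lambda(q^{-n};q^{-2})z^{-n}.
\]

The operator $A:=\bigoplus_lA_l(U)$ maps each $\h_{l/2}$ unitarily onto the same space $\h_{(N-2)/4}$. Let $(Jf)(y):=f(\ln c-y)$ and $\kappa:=c\,q^{(N-2)/4}$. Let $m'$ be the image of $m$ under $y\mapsto\ln\kappa-y$. Then
\[
\F:=JA:\tilde H\to H(m')
\]
is unitary and commutes with $U_qso(N)$. On $H(m')$ we denote by $r$ the operator $R$, and by $x^\alpha$ the self-adjoint operator $t^\alpha\otimes R$. We write $p\cdot p=g_{ij}p^ip^j=-\partial\cdot\partial$, and likewise $\tilde p\cdot\tilde p$.

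\begin{theorem}\label{thF}
Let $m$ be any radial measure.
\begin{enumerate}
\item[(i)] For each $l$ let $\mathcal C_l$ be a core for $R^{-1}$ in $\h_{l/2}$. Then $\tilde p^\alpha$ is essentially self-adjoint on the algebraic sum of the $V_l\otimes\mathcal C_l$, in particular on $\tilde\D$. Its closure is $\F^{-1}x^\alpha\F$.
\item[(ii)] The Friedrichs extension of $\tilde p\cdot\tilde p|_{\tilde\D}$ is $\F^{-1}r^2\F$. The operator $\tilde p\cdot\tilde p$ is essentially self-adjoint on $\tilde\D$ if and only if $N\ge4$.
\end{enumerate}
\end{theorem}

\begin{proof}
From the products we read off
\[
u_\lambda(qz)=(1-q^{-\lambda}z)\,u_{\lambda+1}(z)=(1-q^{-\lambda}z^{-1})\,u_{\lambda-1}(z).
\]
Hence
\[
-i\big(q^{\mp\lambda/2}z^{1/2}-q^{\pm\lambda/2}z^{-1/2}\big)A_{l\pm1}(z)=A_l(qz).
\]
By Lemma \ref{core}, on finite sums with radial parts in $\dom R^{-1}$,
\begin{equation}\label{Ap}
A\tilde p^\alpha=c\,t^\alpha R^{-1}A .
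\end{equation}
Since $JcR^{-1}=RJ$, this says $\F\tilde p^\alpha=x^\alpha\F$.

The function $u_\lambda$ has no zero in $\A$, so $A_l(U)\mathcal C_l$ is a core for $R^{-1}$. Thus $\F$ maps the domain in (i) onto a core for $r$. Every core for $r$ is a core for $x^\alpha$. Indeed, $\dom r$ is one, by truncation with the spectral projections of $r$, and $\|x^\alpha\psi\|\le\|t^\alpha\|\,\|r\psi\|$. This proves (i).

Lemma \ref{core} with $k=2$ gives $\F\tilde\D\subset\dom r^2$, and $\F\,\tilde p\cdot\tilde p=r^2\F$ on $\tilde\D$. As $\F\tilde\D$ is a core for $r$, it is a form core for $r^2$. This identifies the Friedrichs extension. By the same lemma, $\F\tilde\D$ is an operator core for $r^2$ exactly when no $u_\lambda$ vanishes in $1<|z|<q^2$. This means $\lambda\ge1$ for all $l$, that is, $N\ge4$.
\end{proof}

The threshold in (ii) is that of the ordinary Laplacian on $C_c^\infty(\R^N\setminus\{0\})$. The corresponding threshold for semi-infinite Hahn--Exton Jacobi matrices is in \cite{SS}.

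\subsection{The momenta}

Let $\check H$ be the completion of $\D$ for the scalar product
\[
(\phi,\psi):=\la\phi,W\psi\ra=\la\Theta\phi,\Theta\psi\ra .
\]
Let $\hat H$ be the space of all sequences $\Theta\psi\in\prod_lV_l\otimes\h_0$ with $\psi\in\tilde H$, normed by $\|\psi\|$. Thus $\hat H$ carries the weight $W^{-1}$, and is dual to $\check H$ under the naive pairing. The maps
\[
\Theta:\check H\to\tilde H,\qquad \Theta:\tilde H\to\hat H,\qquad W:\check H\to\hat H
\]
are unitary. Let $p^{\alpha\dagger}_{\max}$ be the difference operator (\ref{pdag}) on the domain $\{\phi\in\hat H:p^{\alpha\dagger}\phi\in\hat H\}$.

\begin{theorem}\label{main}
For every radial measure, $p^\alpha$ is essentially self-adjoint on $\D\subset\check H$, and $p^{\alpha\dagger}_{\max}$ is self-adjoint in $\hat H$. With equality of domains,
\[
p^{\alpha\dagger}_{\max}=W\,\overline{p^\alpha}\,W^{-1},\qquad \overline{p^\alpha}=\Phi^{-1}x^\alpha\Phi,
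\]
where $\Phi:=\F\Theta:\check H\to H(m')$ is unitary. The Friedrichs extension of $p\cdot p|_\D$ is $\Phi^{-1}r^2\Phi$.
\end{theorem}

\begin{proof}
The $\vartheta_l$ have no zero in the interior of $\A$. By Lemma \ref{core}, $\Theta\D$ is therefore a domain of the kind considered in Theorem \ref{thF}(i). Together with $\Theta p^\alpha=\tilde p^\alpha\Theta$, this proves the statements on $p^\alpha$. Also $\Phi\D$ lies in $\dom r^2$ and is a core for $r$, which proves the statement on $p\cdot p$.

Now let $\psi,\psi'\in\tilde H$. The equation $p^{\alpha\dagger}\Theta\psi=\Theta\psi'$ holds almost everywhere if and only if $\la\Theta\psi,p^\alpha\phi\ra=\la\Theta\psi',\phi\ra$ for all $\phi\in\D$. By (\ref{sim}) this is equivalent to
\[
\la\psi,\tilde p^\alpha\Theta\phi\ra=\la\psi',\Theta\phi\ra\qquad\text{for all }\phi\in\D .
\]
Since $\tilde p^\alpha$ is essentially self-adjoint on $\Theta\D$, this says that $\psi\in\dom\overline{\tilde p^\alpha}$ and $\overline{\tilde p^\alpha}\psi=\psi'$. Hence $p^{\alpha\dagger}_{\max}=\Theta\,\overline{\tilde p^\alpha}\,\Theta^{-1}=W\,\overline{p^\alpha}\,W^{-1}$.
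\end{proof}

This solves the spectral problem for the Laplacian. The spectrum of $p\cdot p$ is the closure of $\{\kappa^2e^{-2y}:y\in\operatorname{supp}m\}$, and its spectral type is that of $m$. The propagator of a scalar field of mass $M$ is $\Phi^{-1}(r^2+M^2)^{-1}\Phi$. For the Jackson measure the spectrum is pure point, with eigenvalues $\kappa^2e^{-2y_0}q^{2j}$, $j\in\Z$. Normalizable eigenfunctions exist only if $m$ has atoms.

\subsection{Differential forms}

Write a $p$-form as $\sum_I\xi^I\phi_I$, with $\xi^I\in\bigwedge^p$ and the coefficients on the right. The operators $U$, $C$ and $\tilde v$ commute with the differentials \cite[\S2]{F}, and we let them and $\Theta$ act on the coefficients. Since $d=\xi^i\partial_i$ anticommutes with the $\xi^j$, formula (\ref{p}) shows that $d$ has the form
\begin{equation}\label{DEk}
D(E,k):=-ic\sum_\pm E_\pm(q^{\mp\lambda}U-1)U^kR^{-1}
\end{equation}
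with $k=0$. Here $E=E_++E_-$, and the $E_\pm:\bigwedge^p\otimes V_l\to\bigwedge^{p+1}\otimes V_{l\pm1}$ are $U_qso(N)$-intertwiners. The conjugate derivative $\hat d=\tilde vd\tilde v^{-1}$ also has this form, with $k=1$ and with $E_\pm q^{\mp\lambda}$ in place of $E_\pm$. This is because $\tilde\nu^{-1}$ obeys the same relation (\ref{key}) as $\Theta$; see \S\ref{m1}. For the same reason $W\hat d=dW$.

The naive scalar product of forms \cite[\S2.4]{F} is an orthogonal sum over $p$ and $l$. Each summand is the tensor product of the radial scalar product with an invariant scalar product on $\bigwedge^p\otimes V_l$. We insert the weight $W$ and complete.

\begin{theorem}\label{thforms}
Let $m$ be any radial measure, and let $D$ be $d$ or $\hat d$, acting on forms with coefficients in $\D$. Then $D$ has a formal adjoint $D'$ on this domain. The closure of $D'$ is the Hilbert space adjoint of $D$, and $D+D'$ is essentially self-adjoint.
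\end{theorem}

\begin{proof}
The proofs of (\ref{key}) and (\ref{Ap}) use only that $t^\alpha_\pm$ shift the level by $\pm1$. Hence
\[
A\Theta\,D(E,k)=c\,E\,U^kR^{-1}A\Theta .
\]
It follows that $D'=q^{-k}D(E^\dagger,-k)$, where $(E^\dagger)_\pm=(E_\mp)^\dagger$.

Compose $A\Theta$ with $U^{-kp}$ in degree $p$. The resulting unitary map carries $D$ to $G\otimes R^{-1}$ and $D'$ to $G^\dagger\otimes R^{-1}$, where $G=cq^{kp}E$ in degree $p$. By Lemma \ref{core} it carries the domain to an algebraic sum of the spaces $\bigwedge^p\otimes V_l$, each tensored with a core for $R^{-1}$.

The intertwiner $G$ preserves the isotypic components of $\bigoplus_{p,l}\bigwedge^p\otimes V_l$. These are mutually orthogonal. They are finite-dimensional, since a given irreducible module occurs in $\bigwedge^p\otimes V_l$ for only finitely many $l$. So $D$ and $D'$ are direct sums of operators $M\otimes R^{-1}$ and $M^\dagger\otimes R^{-1}$, with $M$ a finite matrix. For such operators the assertions follow from the self-adjointness of $R^{-1}$, by the singular value decomposition of $M$ and the diagonalization of $M+M^\dagger$.
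\end{proof}

The formula for $D'$ depends on the weight only through (\ref{key}). For $D=\hat d$ it therefore gives the formal adjoint for the weight $\tilde v^{-1}$, which by \cite[\S4]{F} is the coderivative $\hat\delta=-{*}\hat d{*}$.

\subsection{Uniqueness of the weight}

Let $m$ be the Jackson measure, so that the radial parts of $\D$ are finitely supported sequences. Call a scalar product on $\D$ \emph{covariant} if it is $U_qso(N)$-invariant and $U$ is isometric. By Schur's lemma it then equals $\la\phi,K\psi\ra$, where on level $l$ the weight $K$ is a formal series $K_l(U)=\sum_nk_l(n)U^n$ with positive definite coefficients.

\begin{theorem}\label{thuniq}
Let $m$ be the Jackson measure and $q>1$.
\begin{enumerate}
\item[(i)] No covariant scalar product makes all the $p^{\alpha\dagger}$ symmetric on $\D$.
\item[(ii)] The covariant scalar products making all the $p^\alpha$ symmetric on $\D$ are exactly those with
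\[
K_l=q^{C/2}\big(a\,\vartheta_l^2+b\,\vartheta_{l+1}^2\big),\qquad a,b\ge0,\quad a+b>0 .
\]
\item[(iii)] For these, $p^\alpha$ is essentially self-adjoint on $\D$ if and only if $ab=0$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{appuniq}. Part (i) shows that the different treatment of the two calculi in Theorem \ref{main} cannot be avoided. The most obvious discretization of $\tilde v^{-1}$, namely $q^{C/2}\sum_{n\in\Z}q^{-n^2/2}U^n$, has $a=b$ and so fails by (iii). We do not classify the weights for other measures.

\section{The Gaussian weight}\label{gauss}

We now consider the Hilbert spaces of \cite[\S5]{F}. Put $\hat f(\omega)=\int e^{-i\omega y}f(y)dy$. Then $U$ multiplies $\hat f$ by $e^{ih\omega}$, and $R^{-1}$ replaces $\hat f(\omega)$ by $\hat f(\omega-i)$.

\subsection{The case $m\equiv1$}\label{m1}

Let $\mathcal G$ consist of the $f$ such that $\hat f$ is entire and $e^{a\omega^2}\hat f(\omega)$ is bounded on every horizontal strip, for every real $a$. Let $\D_{\mathcal G}$ be the algebraic sum of the $V_l\otimes\mathcal G$. This space is preserved by $R^{\pm1}$ and $U^a$. It is also mapped onto itself by each of the operators $\sigma=g(C)q^{a(\eta+b)^2}$, $g>0$, which define the ``$\sigma$-pictures'' of \cite{F}.

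The identity $q^{-\omega^2/4}=q^{-1/4}e^{-ih\omega/2}q^{-(\omega-i)^2/4}$ shows that $\tilde\nu^{-1}$ satisfies (\ref{key}) on $\D_{\mathcal G}$. Therefore (\ref{pt}) is a closed form for Fiore's pseudodifferential operator $\tilde\nu^{-1}p^\alpha\tilde\nu$.

\begin{theorem}\label{thleb}
Let $m\equiv1$. For every $\sigma$ as above, $\sigma\tilde p^\alpha\sigma^{-1}$ is essentially self-adjoint on $\D_{\mathcal G}$ for the scalar product $\la\sigma^{-1}\phi,\sigma^{-1}\psi\ra$. In particular, $p^\alpha$ is essentially self-adjoint for the weight $\tilde v^{-1}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thF}(i) it suffices to show that $\mathcal G$ is a core for $R^{-1}$, that is, that $(1+R^{-1})\mathcal G$ is dense. Let $\hat f_0=e^{-\omega^4}$. Then $e^{isy}f_0\in\mathcal G$ for all real $s$. If $f\perp(1+R^{-1})\mathcal G$, the integrable function $\bar f\,(1+e^{-y})f_0$ has zero Fourier transform. Since $f_0$ is entire and nonzero, $f=0$.
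\end{proof}

\subsection{The case $m\neq1$}

As in \cite[Theorem 3]{F}, let $m$ be invariant under $y\mapsto-y$, let $\beta\in\{0,\frac12\}$, and let $\gamma$ divide $N$. The radial functions used there have poles on $\gamma$ rays. By the residue computation in \cite[\S5.2]{F}, they belong to the space $\mathcal X$ of all $f\in L^2(\R,dy)$ such that
\begin{equation}\label{symbol}
\hat f(\omega)=e^{-ih\beta\omega}\frac{P(e^{ih\omega})}{B(\omega)},\qquad
B(\omega):=\begin{cases}\cosh(\pi\omega/\gamma),&N/\gamma\text{ odd},\\ \sinh(\pi\omega/\gamma),&N/\gamma\text{ even},\end{cases}
\end{equation}
for some function $P$ on the unit circle. We call $P$ the symbol of $f$.

The radial scalar product is $\int\bar f_1\,e^{\tau\partial_y^2}f_2\,dm$, with $\tau\ge0$. Put $\omega_k:=\omega+2\pi k/h$ and
\[
Z_\tau(y,\omega):=\sum_{k\in\Z}\frac{e^{-\tau\omega_k^2+i\omega_ky}}{B(\omega_k)} .
\]
Parseval's identity on each lattice $y+h\Z$ shows that this scalar product is a positive multiple of $\int_{|z|=1}\bar P_1P_2K\,|dz|$, where
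\begin{equation}\label{K}
K(e^{ih\omega}):=\int_{[0,h)}Z_0(h\beta-y,\omega)\,Z_\tau(y-h\beta,\omega)\,dm(y).
\end{equation}
For real $\omega$ we have $Z_\tau(-y,\omega)=\overline{Z_\tau(y,\omega)}$. By the symmetry of $m$, only the real part of the integrand contributes. Up to a rescaling of the variables, this real part is the kernel of \cite[Appendix A.3]{F}. The positivity hypothesis of \cite[Theorem 3]{F} asks that its integral be positive. That was shown there for measures concentrated near the Jackson lattice.

\begin{theorem}\label{thpos}
For all $\tau\ge0$, all real $y$ and $0<|\omega|<\pi/h$,
\[
\re\big[\,\overline{Z_0(y,\omega)}\,Z_\tau(y,\omega)\big]>0 .
\]
Hence $K(z)>0$ for $|z|=1$, $z\ne\pm1$. The scalar product is therefore positive definite for every such $m$, and the positivity hypothesis of \cite[Theorem 3]{F} can be dropped.
\end{theorem}

The proof is in Appendix \ref{apppos}. For $B=\cosh$ the $Z_\tau$ are Zak transforms of totally positive functions. The zeros of such transforms are studied in \cite{Kl}; here we need their arguments.

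Finally we consider self-adjointness. We take $\gamma=1$, since for $\gamma>1$ the factor $1/r$ in $p^\alpha$ does not preserve functions of $r^\gamma$. The weight $\tilde v^{-1}$ corresponds to $\tau=h/2$, with the factor $q^{C/2}$ on each level. Let $\mathcal E$ be the space of sequences $\phi_l\in V_l\otimes\mathcal X$ of finite norm.

\begin{theorem}\label{thneg}
Let $\gamma=1$, and let $N$, $\beta$ and the symmetric measure $m$ be arbitrary. In the completion of $\mathcal E$, the operator $p^\alpha$ is not essentially self-adjoint on any dense subspace of $\{\phi\in\mathcal E:p^\alpha\phi\in\mathcal E\}$.
\end{theorem}

The proof is in Appendix \ref{appneg}. Thus the question raised in \cite[\S5.2]{F} has a negative answer on these spaces, whereas the weight $W$ works for every measure.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{core}}\label{applem}

The Laurent coefficients of $g$ satisfy $\sum_n|g_n|(1+q^{kn})<\infty$. Since $R^{-k}U^n=q^{kn}U^nR^{-k}$ and $R^{-k}$ is closed, the first assertion follows. Moreover $g(U)$ is continuous for the graph norm. So it remains to decide when $g(U)\dom R^{-k}$ is dense in that norm.

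Suppose $g$ has no interior zero. Then it is the product of a function invertible near $\A_k$ and finitely many factors $z-z_0$ with $z_0\in\partial\A_k$. It suffices to treat one such factor. Let $s\to1$, with $s<1$ if $|z_0|=1$ and $s>1$ if $|z_0|=q^k$. The functions $g_s(z)=(z-z_0)/(z-sz_0)$ are holomorphic near $\A_k$, are bounded by $2$ on $\A_k$, and tend to $1$ except at $z_0$. As $U$ has no eigenvectors, $g_s(U)$ and $g_s(q^kU)$ tend strongly to $1$. Thus $g_s(U)f\to f$ in graph norm for each $f\in\dom R^{-k}$. Since $g_s(U)f\in(U-z_0)\dom R^{-k}$, that space is dense.

Suppose instead that $g(z_0)=0$ with $1<|z_0|<q^k$. The norm of $(U^nf)|_{[0,h)}$ is at most $\min(\|f\|,q^{k(n+1)}\|R^{-k}f\|)$. Hence
\[
f\mapsto\sum_{n\in\Z}z_0^{-n}(U^nf)|_{[0,h)}
\]
is a nonzero map into $L^2([0,h))$ which is continuous in graph norm. It vanishes on $(U-z_0)\dom R^{-k}$, and so on $g(U)\dom R^{-k}$.

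The last assertion holds because $U^a$ is an isomorphism for the graph norms. \qed

\subsection{An obstruction to self-adjointness}

Let $H^2(\A)$ be the Hardy space of series $\sum a_nz^n$ with $\sum|a_n|^2(1+q^{2n})<\infty$. Let $\chi(z)$ be one of the polynomials $1$, $z-q^{1/2}$, $(z-1)(z-q)$. In each case $\chi(q/z)$ is a monomial times $\chi(z)$. Put $X:=\sum_\pm t_\pm^\alpha(q^{\mp\lambda-1}z-1)$.

\begin{lemma}\label{obs}
Let $K_l\not\equiv0$ be meromorphic on $\C\setminus\{0\}$ and nonnegative on the unit circle, and let $|K_0(qz)|$ be a constant multiple of $K_1(z)$ there. Assume that $\chi^2K_0$ is holomorphic near $\A$ and vanishes at an interior point $z_0$ of $\A$.

Let $T$ be a densely defined operator in $\bigoplus_lV_l\otimes L^2(K_l|dz|)$ such that, for all $\phi\in\dom T$ and all $l$,
\[
(X\phi)_l\in V_l\otimes\chi H^2(\A),\qquad (T\phi)_l(z)=c_0\,(X\phi)_l(qz),
\]
with a constant $c_0\ne0$. Then $T$ is not essentially self-adjoint.
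\end{lemma}

\begin{proof}
Let $F:=\chi/(z-z_0)$. The function $F^2K_0$ is bounded on $\partial\A$, so $\psi:=1\otimes F$ is a vector of level $0$ in the Hilbert space. We show that $\psi\in\dom T^*$ and that $\psi$ is not in the domain of the closure of $T$.

Put $G(w):=\overline{(FK_0)(q/\bar w)}$. Since $\chi FK_0=\chi^2K_0/(z-z_0)$ is holomorphic near $\A$, so is $\chi G$. For $\phi\in\dom T$ it follows that $G\cdot(X\phi)_0\in H^2(\A)$. By Cauchy's theorem,
\[
(\psi,T\phi)=c_0\oint_{|w|=q}G\,(X\phi)_0\frac{dw}{iw}=c_0\oint_{|w|=1}G\,(X\phi)_0\frac{dw}{iw}.
\]
On $|w|=1$, $|G(w)|$ is a constant multiple of $|F(qw)|K_1(w)$, and $|F(qw)|^2K_1(w)$ is bounded. Also $(X\phi)_0$ is obtained from level $1$ of $\phi$ by a bounded multiplier. The Cauchy--Schwarz inequality gives $|(\psi,T\phi)|\le\mathrm{const}\,\|\phi\|$. So $\psi\in\dom T^*$.

Suppose that $\phi_n\in\dom T$, that $\phi_n\to\psi$, and that $T\phi_n$ converges. The meromorphic functions $K_l$ have finitely many zeros on the unit circle, each of finite order. So there is a polynomial $\rho\not\equiv0$, with all its zeros on $\partial\A$, such that for $|z|=1$
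\[
|(\rho/\chi)(z)|^2\le\min\big(K_0(z),K_2(z)\big),\qquad |(\rho/\chi)(qz)|^2\le K_1(z).
\]
The function $(X\phi_n)_1$ depends only on levels $0$ and $2$ of $\phi_n$. Hence $(\rho/\chi)(X\phi_n)_1$ converges in $L^2$ on both boundary circles, and therefore in $V_1\otimes H^2(\A)$. On the unit circle its limit is
\[
t^\alpha\otimes\rho(z)\,\frac{q^{-N/2}z-1}{z-z_0}.
\]
This rational function has a pole at $z_0$, because $q^{N/2}\notin\A$. That is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thuniq}}\label{appuniq}

For the moment allow any $q\ne1$ in (\ref{p}). Symmetry means $Kp^\alpha=p^{\alpha\dagger}K$ on $\D$. The component from level $l$ to level $l+1$ gives the identity of formal series
\[
(q^{-\lambda}z-1)\big[K_{l+1}(z)-q^\lambda z^{-1}K_l(qz)\big]=0 .
\]
Thus $k_{l+1}(n)-q^{\lambda+n+1}k_l(n+1)$ is a constant times $q^{-\lambda n}$. Positive definite sequences are bounded and $\lambda>0$. Letting $q^n\to0$ shows that the constant is zero, so
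\begin{equation}\label{rec}
K_{l+1}(z)=q^\lambda z^{-1}K_l(qz).
\end{equation}
Combine (\ref{rec}) for $l=0$ with $k_l(-n)=\overline{k_l(n)}$. This gives $k_0(n+1)=q^{-2n}k_0(n-1)$. Hence $k_0(n)q^{n^2/2}$ is real and depends only on the parity of $n$.

If $q<1$, then $k_0$ is unbounded, since $k_0(0)>0$. This is impossible. By the substitution that exchanges (\ref{p}) and (\ref{pdag}), this proves (i).

Let $q>1$. The possible series $K_0$ form a real space of dimension two. It contains $\vartheta_0^2$ and $\vartheta_1^2$, which are independent because $\vartheta_1(-1)=0\ne\vartheta_0(-1)$. By (\ref{rec}), $K_l$ has the form stated in (ii), with real $a,b$. Evaluating $K_0\ge0$ and $K_1\ge0$ at $z=-1$ gives $a,b\ge0$. Conversely, these weights make $p^\alpha$ symmetric, by Theorem \ref{thsim} and its variant with $\vartheta_{l+1}$. This proves (ii).

If $ab=0$, Theorem \ref{main} or its variant gives essential self-adjointness. Let $ab>0$. Then all the $K_l$ are strictly positive on the unit circle. By (\ref{rec}), $K_0$ has winding number $1$ on $|z|=q$. It therefore has a zero in the interior of $\A$. Identify a sequence $f$ with $P(z)=\sum_jf(y_0+jh)z^{-j}$. Then $U$ is multiplication by $z$, and $R^{-1}$ sends $P(z)$ to $e^{-y_0}P(qz)$. By (\ref{p}), Lemma \ref{obs} applies with $\chi=1$. This proves (iii). \qed

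\subsection{Proof of Theorem \ref{thneg}}\label{appneg}

Take $\gamma=1$ and $\tau=h/2$. The series $Z_\tau(y,\omega)$ is meromorphic in $\omega$, with period $2\pi/h$ and with at most simple poles at the zeros of $B$. Thus (\ref{K}) defines a meromorphic function of $z=e^{ih\omega}$ on $\C\setminus\{0\}$.

Choose $\chi=z-q^{1/2}$ for odd $N$, and $\chi=(z-1)(z-q)$ for even $N$. The zeros of $\chi$ correspond to those of $B$ in the strip $-1\le\im\omega\le0$. So $\chi^2K$ is holomorphic near $\A$. Termwise substitution gives
\[
Z_0(y,\omega-i)=-e^yZ_0(y,\omega),\qquad Z_{h/2}(y,\omega-i)=-q^{1/2}z\,e^yZ_{h/2}(y,\omega),
\]
and hence
\[
K(qz)=q^{1/2}zK(z).
\]

By the argument principle, the number of zeros minus the number of poles of $K$ in $1\le|z|<q$ is $1$. By Theorem \ref{thpos}, $K\ge0$ on the unit circle, so its zeros and poles there have even order. It follows that $\chi^2K$ has an odd number of zeros in the interior of $\A$. In particular it has one.

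Passing to symbols identifies the completion of $\mathcal E$ with $\bigoplus_lV_l\otimes L^2(K_l|dz|)$, where $K_l=q^{C/2}K$ up to a common positive factor. Suppose that $f$ and $R^{-1}f$ both belong to $\mathcal X$. By the Paley--Wiener theorem, $\hat f$ lies in the Hardy space of the strip $-1<\im\omega<0$. The function $e^{ih\beta\omega}B(\omega)\hat f(\omega)$ is periodic on the real axis, and hence in the strip. Moreover $B(\omega)/\chi(e^{ih\omega})$ is bounded on a period rectangle. So the symbol $P$ of $f$ lies in $\chi H^2(\A)$. By (\ref{symbol}), the symbol of $R^{-1}f$ is $-q^{-\beta}P(qz)$.

Apply this to the radial components of $(X\phi)_l$, where $\phi$ and $p^\alpha\phi$ lie in $\mathcal E$. By (\ref{p}), all the hypotheses of Lemma \ref{obs} hold on any dense subspace of such $\phi$. \qed

\subsection{Proof of Theorem \ref{thpos}}\label{apppos}

The expression in the theorem is even and $h$-periodic in $y$, and even in $\omega$. So we may assume $0\le y\le h/2$ and $0<\theta:=h\omega/2<\pi/2$. Let
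\[
\Sigma:=\{\zeta\ne0:0\le\arg\zeta\le\theta\}.
\]
It suffices to prove that $Z_\tau(y,\omega)\in\Sigma$ for all $\tau\ge0$, since two elements of $\Sigma$ form an acute angle.

For $s>0$ put
\[
G_s(y):=\sum_ke^{-s\omega_k^2+i\omega_ky},\qquad Y_s(y):=\sum_k\frac{e^{-s\omega_k^2+i\omega_ky}}{\omega_k}.
\]
Let $Q=e^{-h^2/4s}$ and $u=2y/h\in[0,1]$. By Poisson summation and the triple product, $G_s(y)$ is a positive multiple of
\[
\prod_{n\ge1}\big(1+Q^{2n-1-u}e^{2i\theta}\big)\big(1+Q^{2n-1+u}e^{-2i\theta}\big).
\]
The function $a(x):=\arg(1+xe^{2i\theta})$ increases from $0$ to $\theta$ on $[0,1]$. The argument of the product is
\[
a(Q^{1-u})-a(Q^{1+u})+a(Q^{3-u})-a(Q^{3+u})+\cdots .
\]
This is an alternating series with non-increasing terms, so its sum lies in $[0,\theta]$. Thus $G_s(y)\in\Sigma$.

Next, $Y_s'=iG_s$, and both $Y_s(0)$ and $e^{-i\theta}Y_s(h/2)$ are real. Hence
\[
\im Y_s(y)=\int_0^y\re G_s\ge0,\qquad \im\big(e^{-i\theta}Y_s(y)\big)=-\int_y^{h/2}\re\big(e^{-i\theta}G_s\big)\le0 .
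\]
Both integrands are strictly positive, so at least one of the inequalities is strict. Thus $Y_s(y)\in\Sigma$.

Finally, $1/\cosh(\pi x/\gamma)$ and $(\pi x/\gamma)/\sinh(\pi x/\gamma)$ are both products $\prod_n(1+a_nx^2)^{-1}$ with $a_n>0$ and $\sum a_n<\infty$. Such a product equals the expectation of $e^{-sx^2}$, where $s=\sum_na_n\epsilon_n>0$ and the $\epsilon_n$ are independent standard exponential variables. So $Z_\tau$ is an average of the $G_{s+\tau}$ when $B=\cosh$, and of the $(\gamma/\pi)Y_{s+\tau}$ when $B=\sinh$. The interchange of sum and average is justified by $\sum_k|B(\omega_k)|^{-1}<\infty$. The sector $\Sigma$ is convex and lies in $\re\zeta>0$, so these averages belong to $\Sigma$. \qed

\end{document}
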